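\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\gm}{\Gamma}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rv}[1]{\overrightarrow{#1}}

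\begin{document}
\title{\bf Universal lifting to all orders and quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the universal lifting theorem of Iglesias Ponte, Laurent-Gengoux and Xu from multivector fields to polydifferential operators, and from first order to all orders in a deformation parameter. Let $\gm$ be a Lie groupoid whose $\alpha$-fibers are connected and have no first real cohomology. Then the operad of affine formal polydifferential operators on $\gm$, taken modulo twists, is isomorphic to an operad of deformed bimodules over the enveloping algebra of its Lie algebroid. The classical theorem is the skew-symmetric, first-order part of this statement.

We then solve the integration problem for quantum groupoids. If $\gm$ is also Hausdorff, a quantum universal enveloping algebroid integrates to a bialgebroid structure on $C^\infty(\gm)[[\hbar]]$ if and only if a sequence of periods over $2$-cycles in the fibers vanishes, and the integration is unique. The periods can be nonzero on an $\alpha$-simply connected groupoid.
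\end{abstract}

\tableofcontents

\section{Introduction}

A $k$-differential on a Lie algebroid $A\to M$ is a derivation of degree $k-1$ of the Gerstenhaber algebra $\gm(\wedge^\bullet A)$. Lie bialgebroids and quasi-Lie bialgebroids are given by special $2$-differentials. The universal lifting theorem of Iglesias Ponte, Laurent-Gengoux and Xu \cite{ILX} identifies $k$-differentials with multiplicative $k$-vector fields on an $\alpha$-connected and $\alpha$-simply connected Lie groupoid $\gm$ integrating $A$. The identification preserves brackets, and so contains the integration theorem for Lie bialgebroids of Mackenzie and Xu \cite{MX}.

The theorem has been developed in several directions. Bursztyn and Cabrera \cite{BC} gave a finite-dimensional proof, and Bursztyn and Drummond \cite{BD} treated tensors of any type. The van Est theorems of Crainic \cite{Cr} and of Cabrera and Drummond \cite{CD} reach higher cohomological degrees and need only homological assumptions on the fibers. There are also results for general Lie groupoids \cite{CLL}, for Lie $2$-groups \cite{CSX}, and for cochains and forms on higher groupoids \cite{CH}. In all of these, the object being lifted is a cocycle, that is, a solution of a linear equation.

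A Lie bialgebroid is, however, only the first-order term of a nonlinear object, a quantum universal enveloping algebroid (QUE algebroid) in the sense of Xu \cite{Xu}. By the duality theory of Chemla and Gavarini \cite{CG}, a QUE algebroid quantizes the formal neighborhood of $M$ in $\gm$. For Lie groups, global star products were constructed by Etingof and Kazhdan \cite{EK}. We know of no earlier result that passes from a given QUE algebroid to the whole of a Lie groupoid. The difficulty is that the algebra of functions on $M$ is itself deformed, so that the structure to be lifted is no longer a tensor on $A$.

We therefore replace derivations by bimodules. Let $U$ be the universal enveloping algebra of $A$. The right-invariant $k$-differential operators on $\gm$ form a $(U,U^{\otimes k})$-bimodule $\fB^k$. It depends only on $A$, and is generated by the $k$-fold product $m_k$. A {\em quantum $k$-differential} is a formal deformation of $\fB^k$ together with its generator. On the groupoid, a formal polydifferential operator $D=m_k+\hbar D_1+\cdots$ is called {\em affine} if the bimodule which it generates is such a deformation. Composing $D$ with a left-invariant operator $1+O(\hbar)$ does not change this bimodule, and the result is called a {\em twist} of $D$. Both kinds of objects can be composed, and form operads. Our main result reads as follows.

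\begin{quote}
{\bf Universal lifting theorem to all orders.} Let $\gm\toto M$ be a Lie groupoid whose $\alpha$-fibers are connected and satisfy $H^1(\,\cdot\,;\rr)=0$. Then the operad of affine operators on $\gm$, modulo twists, is isomorphic to the operad of quantum differentials of $A$.
\end{quote}

The precise statement, Theorem \ref{main}, also allows the algebra $U$ to be deformed. Working modulo $\hbar^2$ with $D=m_k+\hbar\Pi$, for a multivector field $\Pi$, gives back the theorem of \cite{ILX} in every degree (Corollary \ref{classical}). In that case each twist class contains exactly one multiplicative multivector field, and the quotient disappears.

In the second part of the paper we carry the theorem of Mackenzie and Xu to all orders. By a quantum groupoid structure on $\gm$ we mean star products on $\gm$ and $M$, together with deformations of the source, target, unit and multiplication, which satisfy the axioms of a bialgebroid.

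\begin{quote}
{\bf Integration theorem.} Suppose in addition that $\gm$ is Hausdorff. Differentiation is a fully faithful functor from quantum groupoid structures on $\gm$ to QUE algebroids of $A$. A QUE algebroid lies in its image if and only if its periods over $2$-cycles in the fibers of $\gm$ vanish. In particular, the functor is an equivalence if the $\alpha$-fibers also satisfy $H^2(\,\cdot\,;\rr)=0$.
\end{quote}

One might expect simple connectedness to be enough here, as it is for Lie bialgebroids. Example \ref{sphere} shows that it is not. The periods play the role that monodromy plays in the work of Crainic and Fernandes \cite{CF}.

Both theorems rest on one fact, proved in Section 3: every extension of $\fB^k$ by the bimodule of all $k$-differential operators on $\gm$ splits. This allows us to lift order by order. It also gives the deformed algebra of functions on $\gm$ the universal property of a coinduced module, from which the bialgebroid axioms follow. Three ingredients come from earlier work. The reduction to de Rham cohomology along the fibers is the mechanism of van Est theory \cite{Cr}. The vanishing of the differential Hochschild cohomology of a submersion is due to Bordemann, Neumaier, Waldmann and Weiss \cite{BNWW}; we reprove the cases we need. The formulas for the structure maps along $M$ are those of a dual bialgebroid \cite{KS,CG}.

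We close with our conventions. As in \cite{ILX}, arrows $g,h$ can be multiplied when $\beta(g)=\alpha(h)$. We write $\gm^{(p)}$ for the manifold of composable $p$-tuples, with $\gm^{(0)}=M$. The anchor is $\rho$, and $R=C^\infty(M)$. The algebra $U$ is identified with the right-invariant differential operators by $f\mapsto\alpha^*f$ and $X\mapsto\rv X$ \cite{NWX}. These operators are tangent to the $\beta$-fibers. We call $\gm$ {\em $1$-acyclic} if its $\alpha$-fibers, or equivalently its $\beta$-fibers, are connected and have $H^1(\,\cdot\,;\rr)=0$. The base $M$ is always Hausdorff, but $\gm$ is assumed to be Hausdorff only where this is stated.

We work over $\kk=\rr[\hbar]/(\hbar^{N+1})$, with $N$ arbitrary. We put $V_\hbar=V\otimes\kk$ and write $\equiv$ for congruence modulo $\hbar$. A {\em deformation} of an algebra or module $V$ is one which is free over $\kk$, together with an identification of its reduction modulo $\hbar$ with $V$. An object over $\rr[[\hbar]]$ is a compatible sequence of objects, one for each $N$. Our constructions extend from each $N$ to the next, so the results hold over $\rr[[\hbar]]$ as well.

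\section{Quantum $k$-differentials and affine operators}

\subsection{Operators along a map}

We use two standard facts about deformations. A map between free $\kk$-modules which is injective (resp.\ bijective) modulo $\hbar$ is injective (resp.\ bijective). A deformation of a projective module is projective over the deformed algebra. We also need the following observation.

\begin{lem}\label{leading}
Let $V'\subset V$ be vector spaces and let $K'\subset K\subset V_\hbar$ be $\kk$-submodules. Suppose that the lowest nonzero coefficient of each nonzero element of $K$ lies in $V'$, and that each element of $V'$ is the reduction of an element of $K'$. Then $K'=K$ is a deformation of $V'$, and $K\cap\hbar V_\hbar=\hbar K$.
\end{lem}
\begin{proof}
Lift a basis of $V'$ to $K'$. The lifts are independent over $\kk$. Subtracting lowest terms one at a time shows that they span $K$.
\end{proof}

Let $\kappa:Y\to W$ be a smooth map. We denote by $\cD(\kappa)$ the space of {\em operators along $\kappa$}. These are given locally by $\psi\mapsto\sum_I d_I\,\kappa^*(\partial^I\psi)$, with $d_I$ smooth on $Y$ and with globally bounded order. They are sections of vector bundles over $Y$, so the definition makes sense on non-Hausdorff manifolds. We put $\cD(W)=\cD(\id_W)$. The $k$-differential operators on $\gm$ are the operators along the diagonal $\gm\to\gm^k$. They form the space $\cD^k(\gm)$, with $\cD^0(\gm)=C^\infty(\gm)$.

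Suppose that $(\mu_1,\dots,\mu_k):W\to M^k$ is a submersion and that all the $\mu_i\kappa$ are the same map $\nu$. For $f\in R$ and $D\in\cD(\kappa)$ put
\[
fD=(\nu^*f)D,\qquad Df^{[i]}=D\circ\mu_i^*f,\qquad L_{f,i}D=fD-Df^{[i]} .
\]
A multilinear map $b:R^q\to\cD(\kappa)$ is {\em differential} if $(f_1,\dots,f_q,\psi)\mapsto b(f_1,\dots,f_q)\psi$ is an operator along $(\nu,\dots,\nu,\kappa)$. For linear $b:R\to\cD(\kappa)$ let
\[
\partial_ib(f,g)=f\,b(g)-b(fg)+b(f)g^{[i]}.
\]

\begin{lem}\label{koszul}
\begin{itemize}
\item[i)] If $\partial_ib$ is differential, then so is $b$.
\item[ii)] Suppose that $\partial_ib_i=0$ and $L_{g,j}b_i(f)=L_{f,i}b_j(g)$ for all $i,j,f,g$. Then near each point of $Y$ there is an operator $D$ with $L_{f,i}D=b_i(f)$ for all $f$ and $i$. Its order is bounded independently of the point. If $Y$ is Hausdorff, $D$ exists globally.
\end{itemize}
\end{lem}
\begin{proof}
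i) Embed $M$ as a closed submanifold of a Euclidean space with coordinates $x_j$. Fix $y\in Y$, let $I\subset R$ be the ideal of $x=\nu(y)$, and put $z_j=x_j-x_j(x)$. Any $f\in R$ can be written as $f(x)+\sum z_jg_j$, with $g_j\in I^n$ if $f\in I^{n+1}$. Since $z_j(x)=0$, at the point $y$ we have
\[
b(f)=f(x)\,b(1)+\sum_j\big(b(z_j)\,g_j^{[i]}-\partial_ib(z_j,g_j)\big).
\]
Choose $n$ larger than the orders of $b(1)$, of the $b(x_j)$ and of $\partial_ib$. The formula shows that $b(f)_y$ has order less than $n$ and vanishes for $f\in I^{n+1}$. It therefore depends only on the $n$-jet of $f$ at $x$. The coefficients are smooth in $y$, as one sees by evaluating $b$ on polynomials in local coordinates.

ii) Let $x_a$ be local coordinates on $M$, and complete the functions $\mu_i^*x_a$ to coordinates on $W$. On total symbols, $L_{x_a,i}$ acts as $-\partial/\partial\xi_{a,i}$, where $\xi_{a,i}$ is the variable dual to $\mu_i^*x_a$. The polynomial Poincar\'e lemma gives $D$ with $L_{x_a,i}D=b_i(x_a)$, and raises the order by at most one. By i), $f\mapsto b_i(f)-L_{f,i}D$ is differential. It is a derivation and vanishes on the coordinates, hence on polynomials, hence identically. Multiplication by functions on $Y$ commutes with the $L_{f,i}$, so local solutions can be patched by a partition of unity.
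\end{proof}

\subsection{Definition and examples}

For $u\in U$, let $u^{[i]}\in U^{\otimes k}$ denote $u$ placed in the $i$-th factor. On any $(U,U^{\otimes k})$-bimodule we have the operators
\[
L_{f,i}v=fv-vf^{[i]},\qquad L_Xv=Xv-\sum_ivX^{[i]},\qquad f\in R,\ X\in\gm(A).
\]
The $L_{f,i}$ commute with one another, and direct computation gives
\begin{equation}\label{Lrel}
[L_X,L_{f,i}]=L_{\rho(X)f,i},\qquad [L_X,L_{X'}]=L_{[X,X']},\qquad
L_{fX}v=fL_Xv+\sum_i(L_{f,i}v)X^{[i]} .
\end{equation}
The right-invariant elements of $\cD^k(\gm)$ form the sub-bimodule
\[
\fB^k=R\otimes_{R^{\otimes k}}U^{\otimes k}=U\otimes_R\cdots\otimes_RU ,\qquad \fB^0=R.
\]
It is presented by the generator $m_k$ and the relations $L_{f,i}m_k=L_Xm_k=0$. Indeed, a bimodule generated by an element $v$ which satisfies these relations equals $RvU^{\otimes k}$, and is thus a quotient of $\fB^k$.

\begin{defn}
Let $H$ be a deformation of the algebra $U$. A {\em quantum $k$-differential} of $H$ is an isomorphism class of pairs $(B,e)$, where $B$ is an $(H,H^{\otimes k})$-bimodule deforming $\fB^k$, and $e\in B$ satisfies $e\equiv m_k$. They form the set $\cQ_k(H)$. When $H=U_\hbar$ we speak of quantum $k$-differentials of $A$.
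\end{defn}

The definition is purely algebraic, with no continuity or locality requirement. Since $\hbar$ is nilpotent, $e$ generates $B$.

Given $(B,e)\in\cQ_k(H)$ and $(B',e')\in\cQ_l(H)$, put
\[
(B,e)\circ_i(B',e')=(B\otimes_HB',\,e\otimes e'),
\]
where the tensor product uses the $i$-th right action on $B$. The $R$-module $U$ is projective \cite{Ri}, and the $i$-th right $U$-module structure of $\fB^k$ is induced from the projective $R$-module $\fB^{k-1}$. Hence $B$ is projective for the $i$-th action. It follows that $B\otimes_HB'$ is free over $\kk$, with reduction $\fB^{k-1}\otimes_R\fB^l=\fB^{k+l-1}$. With these compositions, and permutation of the right actions, $\cQ(H)$ is an operad.

\begin{ex}
If $A$ is a Lie algebra, $B$ is free on $e$ as a right $H^{\otimes k}$-module. A quantum $k$-differential is then an algebra homomorphism $H\to H^{\otimes k}$ which deforms the iterated coproduct.
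\end{ex}

\begin{ex}
For any $A$, the set $\cQ_1(H)$ is the group of automorphisms of $H$ congruent to the identity. The set $\cQ_0(H)$ consists of the pointed deformations of the trivial representation $R$.
\end{ex}

\begin{ex}\label{exque}
Let $H$ be a bialgebroid over $S$ which deforms the bialgebroid $U$ over $R$ (see Section \ref{secdef}). Then $H$ is a projective $S$-module, so $H^{\otimes_Sk}=H\otimes_S\cdots\otimes_SH$ is a deformation of $\fB^k$. With the generator $1\otimes\cdots\otimes1$ it is a quantum $k$-differential.
\end{ex}

\subsection{Affine polydifferential operators}

An {\em action} of $H$ on $\gm$ is a $\kk$-algebra homomorphism $H\to\cD(\gm)_\hbar$ which deforms the inclusion $U\subset\cD(\gm)$. The inclusion of $U_\hbar$ is the {\em standard action}. An action makes $\cD^k(\gm)_\hbar$ an $(H,H^{\otimes k})$-bimodule. We denote by $H'$ the commutant of $H$ in $\cD(\gm)_\hbar$. For the standard action on an $\alpha$-connected groupoid, $H'$ consists of the left-invariant operators.

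\begin{defn}
An operator $D\in\cD^k(\gm)_\hbar$ with $D\equiv m_k$ is {\em affine} if the bimodule $B_D=HDH^{\otimes k}$ satisfies
\[
B_D\cap\hbar\,\cD^k(\gm)_\hbar=\hbar B_D .
\]
Such operators form the set $\Aff_k(\gm)$. For $k\geq1$, a {\em twist} of $D$ is an operator $D\circ\Phi'$ with $\Phi'\in1+\hbar H'^{\otimes k}$. For $k=0$ it is a function $\Phi'D$ with $\Phi'\in1+\hbar H'$.
\end{defn}

The condition says that the natural surjection $B_D/\hbar B_D\to\fB^k$ is bijective. For the standard action, the presentation of $\fB^k$ shows that this is equivalent to
\begin{equation}\label{affine}
L_{f,i}D\in\hbar B_D,\qquad L_XD\in\hbar B_D\qquad\mbox{for all }f,\ i,\ X.
\end{equation}

\begin{ex}\label{exfirst}
Take the standard action, $N=1$, and $D=m_k+\hbar\Pi$ with $\Pi$ a $k$-vector field. Then (\ref{affine}) says that $[\Pi,\alpha^*f]$ and $[\Pi,\rv X]$ are right-invariant. This is the property from which the inner derivative of a multiplicative $k$-vector field is defined in \cite{ILX}.
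\end{ex}

\subsection{From affine operators to quantum $k$-differentials}

If $D$ is affine, lifts to $B_D$ of a basis of $\fB^k$ are independent over $\kk$ and span $B_D$. Thus $\delta_D=(B_D,D)$ is a quantum $k$-differential.

\begin{them}\label{main}
Let $\gm$ be a $1$-acyclic Lie groupoid, and let $H$ be a deformation of $U$ acting on $\gm$, for instance $H=U_\hbar$. Then
\[
\delta:\Aff(\gm)\longrightarrow\cQ(H),\qquad D\longmapsto\delta_D,
\]
is a surjective morphism of operads, and $\delta_{D}=\delta_{D'}$ if and only if $D'$ is a twist of $D$. Hence $\delta$ induces an isomorphism of operads
\[
\Aff(\gm)/\mathrm{twists}\;\cong\;\cQ(H).
\]
Moreover, every lift of a quantum $k$-differential modulo $\hbar^N$ extends to a lift modulo $\hbar^{N+1}$.
\end{them}

The part of the theorem which needs no hypothesis on $\gm$ is settled here. The rest is proved in Section 3.

\begin{prop}\label{easy}
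Affine operators are closed under composition and twists. The map $\delta$ is a morphism of operads and is unchanged by twists.
\end{prop}
\begin{proof}
Let $D\in\Aff_k(\gm)$ and $D'\in\Aff_l(\gm)$. Composition in the $i$-th argument is a bimodule map $B_D\otimes_HB_{D'}\to\cD^{k+l-1}(\gm)_\hbar$. Its reduction is the inclusion of $\fB^{k+l-1}$. It is therefore injective, with image $B_{D\circ_iD'}$. So $D\circ_iD'$ is affine and $\delta_{D\circ_iD'}=\delta_D\circ_i\delta_{D'}$. Finally, composition with $\Phi'$ is a bimodule automorphism of $\cD^k(\gm)_\hbar$ congruent to the identity.
\end{proof}

\section{Lifting of quantum $k$-differentials}

Throughout this section $\gm$ is $1$-acyclic. For use in Section 4 we work with parameters. Fix $p\geq1$, and assume that $\gm$ is Hausdorff if $p\geq2$. Put
\[
Y=\gm^{(p)},\qquad Z=\gm^{(p-1)},\qquad
\kappa:Y\to\gm^k,\quad \kappa(g_1,\dots,g_p)=(g_1\cdots g_p,\dots,g_1\cdots g_p).
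\]
Let $\pi:Y\to Z$ forget $g_1$, with $\pi=\beta$ if $p=1$. Embed $Z$ in $Y$ by taking $g_1$ to be a unit. The fibers of $\pi$ are $\beta$-fibers of $\gm$. The algebra $U$ acts on $Y$ through the variable $g_1$, so $\cD(\kappa)$ is a $(U,U^{\otimes k})$-bimodule. Lemma \ref{koszul} applies with $\mu_i=\alpha\circ\mathrm{pr}_i$. Only the case $p=1$, where $\cD(\kappa)=\cD^k(\gm)$, is needed for Theorem \ref{main}.

\subsection{The linear problem}\label{seclinear}

Call $D\in\cD(\kappa)$ {\em vertical} if all the $L_{f,i}D$ vanish, and {\em invariant} if the $L_XD$ vanish as well. In terms of symbols, $D$ is vertical exactly when it differentiates only along the $\alpha$-fibers of the $k$ factors. Left multiplication by an arrow is a diffeomorphism between $\alpha$-fibers. Hence the vertical operators of order at most $n$ are the sections of a $\gm$-equivariant vector bundle over $Y$. This bundle is $\pi^*E_n$, where $E_n$ is its restriction to $Z$.

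The flow of $X$ is left multiplication by local bisections. So, on sections of $\pi^*E_n$, the operator $L_X$ is simply the derivative along $X$. The vector fields $X$ identify the pull-back of $A$ with the tangent bundle to the fibers of $\pi$. We draw two conclusions.

First, since these fibers are connected, restriction to $Z$ is a bijection
\begin{equation}\label{H0}
\{\mbox{invariant operators along }\kappa\}\longrightarrow\{\mbox{vertical operators along }\kappa|_Z\}.
\end{equation}
For $p=1$ the invariant operators are the left-invariant ones. Second, an alternating $R$-multilinear map on $\gm(A)$ with vertical values is a differential form along the fibers of $\pi$ with values in some $\pi^*E_n$. The Chevalley--Eilenberg differential then becomes the fiberwise de Rham differential.

\begin{prop}\label{ext}
Every extension of $(U,U^{\otimes k})$-bimodules
\[
0\longrightarrow\cD(\kappa)\longrightarrow F\longrightarrow\fB^k\longrightarrow0
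\]
splits.
\end{prop}
\begin{proof}
Lift $m_k$ to $v\in F$, and put $b_i(f)=L_{f,i}v$ and $c(X)=L_Xv$. These lie in $\cD(\kappa)$. By the presentation of $\fB^k$, it suffices to find $D\in\cD(\kappa)$ with
\begin{equation}\label{system}
L_{f,i}D=b_i(f),\qquad L_XD=c(X),
\end{equation}
for then $m_k\mapsto v-D$ is a splitting.

{\em Step 1: local solutions.} The $b_i$ satisfy the hypotheses of Lemma \ref{koszul} ii). In particular their values have bounded order. So do the values of $c$, by the last identity of (\ref{Lrel}) and because $\gm(A)$ is finitely generated.

On a small open set $V\subset Y$, choose $D_0$ with $L_{f,i}D_0=b_i(f)$. Push the extension forward along the restriction map $\cD(\kappa)\to\cD(\kappa|_V)$. In the new extension, $v-D_0$ is killed by all the $L_{f,i}$. Put $c'(X)=L_X(v-D_0)$. The identities (\ref{Lrel}) show that $c'$ has vertical values, is $R$-linear, and is closed. The Poincar\'e lemma along the fibers gives, on a smaller open set, a vertical $D_1$ with $L_XD_1=c'(X)$. Then $D_0+D_1$ solves (\ref{system}). Its order is at most some $n$ independent of $V$.

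{\em Step 2: a global solution.} Let $\mathcal E$ be the sheaf of sections of $E_n$. The local solutions of order at most $n$ form a sheaf $\mathcal S$, which is a torsor under $\pi^{-1}\mathcal E$. Its restriction to $Z$ is a torsor under the fine sheaf $\mathcal E$, and so has a section $\sigma$.

The restriction of $\mathcal S$ to $\pi^{-1}(z)$ is a torsor under the constant sheaf with stalk $\mathcal E_z$. Its monodromy is a homomorphism from the fundamental group of the fiber to a real vector space, and vanishes because $H^1(\pi^{-1}(z);\rr)=0$. Thus $\sigma(z)$ extends uniquely along the fiber. This assigns a germ of solution to each point of $Y$.

It remains to see that the assignment is continuous. Take a product chart for $\pi$ with connected plaques, on which a solution $D$ is defined. Along the plaque over $z$, our germs are $D+\pi^*w_z$ for a single germ $w_z\in\mathcal E_z$. Continuity at any point of this plaque is equivalent to continuity of $z'\mapsto w_{z'}$ at $z$. Hence the set of points of continuity is open and closed in each fiber. It contains $Z$, since $\sigma$ is continuous, and is therefore all of $Y$.
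\end{proof}

\subsection{From the linear problem to all orders}

Let $H$ act on $\gm$. Let it also act on $Y$, by a homomorphism $H\to\cD(Y)_\hbar$ deforming the action of $U$. If $p=1$, the two actions may differ. Then $\cD(\kappa)_\hbar$ is an $(H,H^{\otimes k})$-bimodule.

\begin{prop}\label{key}
Let $B$ be an $(H,H^{\otimes k})$-bimodule deforming $\fB^k$.
\begin{itemize}
\item[i)] For $N\geq1$, every bimodule map $B\to\cD(\kappa)_\hbar/\hbar^N$ lifts to $\cD(\kappa)_\hbar$. Consequently, every bimodule map $\fB^k\to\cD(\kappa)$ is the reduction of a bimodule map $B\to\cD(\kappa)_\hbar$.
\item[ii)] Let $S$ be a deformation of $R$, and let $s:S\to H$ be a homomorphism deforming the inclusion. Let $S$ act on $C^\infty(Z)_\hbar$ by operators deforming the action of $R$. Let $\be_Y:C^\infty(Y)_\hbar\to C^\infty(Z)_\hbar$ be an $S$-linear operator along $Z\subset Y$ which deforms restriction. Then composition with $\be_Y$ is a bijection
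\[
\Hom_{H,H^{\otimes k}}\big(B,\cD(\kappa)_\hbar\big)\longrightarrow
\Hom_{S,H^{\otimes k}}\big(B,\cD(\kappa|_Z)_\hbar\big).
\]
\end{itemize}
\end{prop}
\begin{proof}
i) Pull back $\cD(\kappa)_\hbar\to\cD(\kappa)_\hbar/\hbar^N$ along the given map. This gives an extension $F$ of $B$ by $\hbar^N\cD(\kappa)\cong\cD(\kappa)$, which we have to split. Since $B$ is free over $\kk$, the quotient $F/\hbar F$ is an extension of $\fB^k$ by $\cD(\kappa)$. By Proposition \ref{ext}, it retracts onto $\cD(\kappa)$. Composing the retraction with $F\to F/\hbar F$ splits $F$.

ii) For $N=0$ this is (\ref{H0}). For $N\geq1$, apply the two functors $\Hom(B,\cdot)$ to the sequences
\[
0\to\cD\stackrel{\hbar^N}{\longrightarrow}\cD_\hbar\to\cD_\hbar/\hbar^N\to0,
\]
with $\cD=\cD(\kappa)$ and $\cD=\cD(\kappa|_Z)$. The first resulting sequence is short exact by i), and the second is left exact. Composition with $\be_Y$ is bijective on the outer terms by induction, and hence on the middle term.
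\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=1$, and let $(B,e)\in\cQ_k(H)$. By Proposition \ref{key} i), the inclusion $\fB^k\subset\cD^k(\gm)$ lifts to a bimodule map $\Psi:B\to\cD^k(\gm)_\hbar$. This map is injective modulo $\hbar$, and its image is $B_D$ for $D=\Psi(e)$. So $D$ is affine and $\delta_D=(B,e)$. The same proposition shows that $D$ may be prescribed modulo $\hbar^N$.

Let $K$ be the set of values at $e$ of all bimodule maps $B\to\cD^k(\gm)_\hbar$. The lowest coefficient of an element of $K$ defines a bimodule map $\fB^k\to\cD^k(\gm)$, and is thus left-invariant. Put $K'=D\circ H'^{\otimes k}$ if $k\geq1$, and $K'=H'D$ if $k=0$. Then $K'\subset K$. By Proposition \ref{key} i) with $B=H$, every left-invariant differential operator lifts to $H'$. Hence every left-invariant element of $\cD^k(\gm)$ lifts to $K'$.

Now suppose that $\delta_{D'}=\delta_D$. Then $D'-D\in K\cap\hbar\cD^k(\gm)_\hbar$, which equals $\hbar K'$ by Lemma \ref{leading}. So $D'$ is a twist of $D$. Together with Proposition \ref{easy}, this proves the theorem.
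\end{proof}

Because $\delta$ respects composition, equations can be lifted along with operators. The next statement is the analogue, to all orders, of the equation $\frac12[\Pi,\Pi]=\rv\Omega-\overleftarrow\Omega$ of a quasi-Poisson groupoid.

\begin{cor}
Let $(B,e)\in\cQ_2(H)$. Suppose that there is an associator, that is, a bimodule isomorphism $B\circ_1B\to B\circ_2B$ congruent to the identity. Then every lift $D$ of $(B,e)$ satisfies
\[
D\circ_1D=(D\circ_2D)\circ\Phi\circ\Phi'
\]
for some $\Phi\in1+\hbar H^{\otimes3}$ and $\Phi'\in1+\hbar H'^{\otimes3}$.
\end{cor}
\begin{proof}
The associator sends $e\otimes e$ to $(e\otimes e)\Phi$ for some such $\Phi$. Thus $D\circ_1D$ and $(D\circ_2D)\circ\Phi$ have the same image under $\delta$, and differ by a twist.
\end{proof}

\begin{rmk}
The hypothesis on $H^1$ cannot be omitted. For $\gm=\rr/\mathbb Z$, $k=0$ and $N=1$, the quantum differential defined by $\partial_x e=\hbar e$ would lift to $1+\hbar\varphi$ with $\varphi'=1$.
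\end{rmk}

\subsection{Multiplicative multivector fields}

We now show that Theorem \ref{main} contains the classical theorem. By \cite[\S2.3]{ILX}, a $k$-vector field $\Pi$ on an $\alpha$-connected groupoid is multiplicative if and only if the following hold: the $[\Pi,\rv X]$ are right-invariant; $M$ is coisotropic; $\Pi$ projects along $\alpha$ and along $\beta$; the contraction of $\Pi$ with $\alpha^*\eta\wedge\beta^*\eta'$ vanishes for all $1$-forms $\eta,\eta'$; and the contractions of $\Pi$ with $\beta$-pull-backs of forms of degree $1,\dots,k-1$ are left-invariant. It is also shown there that the $[\Pi,\alpha^*f]$ are then right-invariant. This gives the following criterion.
\begin{itemize}
\item[(M)] $\Pi$ is multiplicative if and only if $M$ is coisotropic and all the $[\Pi,\alpha^*f]$ and $[\Pi,\rv X]$ are right-invariant.
\end{itemize}
Indeed, under these conditions the Jacobi identity shows that $[\Pi,\beta^*g]$ commutes with all $\alpha^*f$ and $\rv X$, so it is left-invariant. The remaining conditions follow by contracting further.

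\begin{cor}[{\cite{ILX}}]\label{classical}
On a $1$-acyclic Lie groupoid, the relation $[\Pi,\rv P]=\rv{\delta P}$, for $P\in\gm(\wedge^\bullet A)$, defines an isomorphism of graded Lie algebras between multiplicative multivector fields $\Pi$ and multi-differentials $\delta$.
\end{cor}
\begin{proof}
Let $\delta$ be a $k$-differential. For a $k$-vector field $\Pi$, the stated relation is a system of the form (\ref{system}). Its right-hand sides $b_i(f)$ and $c(X)$ are the right-invariant operators given, up to sign, by $\delta f$ and $\delta X$.

This system has local solutions among $k$-vector fields. To see this, let $\iota_a$ be contraction with $d\alpha^*x_a$. The identity $\delta[x_a,x_b]=0$ reads $\iota_b\rv{\delta x_a}+\iota_a\rv{\delta x_b}=0$. Exactness of the Koszul complex then gives a local $\Pi_0$ with $[\Pi_0,\alpha^*f]=\rv{\delta f}$, first for $f=x_a$ and hence for all $f$. The map $P\mapsto\rv{\delta P}-[\Pi_0,\rv P]$ is a derivation of both the product and the bracket, and vanishes on functions. On $\gm(A)$ it is therefore a closed fiberwise $1$-form with values in vertical $k$-vectors. The Poincar\'e lemma corrects $\Pi_0$ to a solution.

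Choose a germ of solution $\Pi_x$ at each unit $x$. Take $N=1$ and $H=U_\hbar$, and consider the family $e=(m_k+\hbar\Pi_x)_{x\in M}$ in the product of the spaces of germs. It satisfies $L_{f,i}e=\hbar b_i(f)$ and $L_Xe=\hbar c(X)$. Right-invariant operators are determined by their germs along $M$. So, as in (\ref{affine}), $e$ generates a quantum $k$-differential. By Theorem \ref{main} this lifts to an operator $m_k+\hbar D$, and $D$ solves the system on all of $\gm$.

Locally, $D$ differs from a $k$-vector field solution by an invariant operator. Its class modulo $k$-vector fields is thus a section of $\beta^*\big(E_n/\wedge^k\ker d\alpha|_M\big)$ which is constant along the fibers. After subtracting a left-invariant operator, we may assume that $D$ is a $k$-vector field $\Pi$. Such a solution is unique up to a left-invariant $k$-vector field. Since $\ker d\alpha|_M$ is a complement of $TM$, exactly one choice makes $M$ coisotropic. By (M), this is the unique multiplicative solution. Conversely, (M) shows that each multiplicative $\Pi$ defines a $\delta$. The brackets correspond by the Jacobi identity.
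\end{proof}

\section{Quantum groupoids}

In this section all manifolds are Hausdorff, and $\cO(W)=C^\infty(W)_\hbar$. A {\em star product} on $W$ is a unital associative product in $\cD^2(W)_\hbar$ which deforms the pointwise product. Star products are written by juxtaposition.

\subsection{Modules over a star product}

Let $S$ be $\cO(M)$ with a star product, and let $\mu:W\to M$ be a submersion. A left (resp.\ right) {\em module over $\mu$} is a homomorphism (resp.\ anti-homomorphism) $\lambda:S\to\cD(W)_\hbar$ with $\lambda(f)\equiv\mu^*f$.

\begin{lem}\label{tensor}
\begin{itemize}
\item[i)] The map $\lambda$ is differential. Over a product chart $F\times O$ for $\mu$, with $O\subset M$, the module is isomorphic to $\cO(F\times O)$, with $S$ acting by the star product in the second variable.
\item[ii)] Every $R$-linear operator along a section of $\mu$ is the reduction of an $S$-linear operator $\cO(W)\to S$ along that section.
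\item[iii)] Let $\cO(W)$ be a right module and $\cO(W')$ a left module. There is an $S$-balanced operator $Q:\cO(W\times W')\to\cO(W\times_MW')$ along the inclusion, deforming restriction, with the following property. Every $S$-balanced operator along a map with values in $W\times_MW'$ factors uniquely through $Q$. The same holds for operators with further arguments.
\end{itemize}
\end{lem}
\begin{proof}
i) Write $\lambda=\sum\hbar^n\lambda_n$. The coboundary of $\lambda_n$ is a sum of compositions of lower $\lambda_j$ and of coefficients of the star product. So $\lambda_n$ is differential, by induction and Lemma \ref{koszul} i). The operator $\psi\otimes f\mapsto\lambda(f)\,\mathrm{pr}_F^*\psi$ on $\cO(F\times O)$ is $S$-linear and congruent to the identity. It is the required isomorphism.

ii) Choose the chart so that the section is $\{0\}\times O$. The given operator is then $\psi\mapsto\sum a_I\,(\partial_F^I\psi)(0,\cdot)$. Read this formula with $a_I$ acting by star multiplication, on the side opposite to the module structure. Patch the local operators by star multiplication with a partition of unity, on that same side.

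iii) In a chart for $W$ as in i), the action of $S$ on $\cO(W')$ defines a balanced operator $Q_0:\cO(F\times O\times W')\to\cO(F\times W')$. Inserting $1\in S$ gives a right inverse $J$, and every balanced $T$ satisfies $T=TJQ_0$. So $Q_0$ has the required property over the chart. Let $Q$ be the sum of such local operators, multiplied pointwise by a partition of unity on $W\times_MW'$. It is balanced. Locally it equals $Q_0$ followed by an operator congruent to the identity. Hence $Q$ has the required property locally, and the local factorizations agree by uniqueness.

In all three parts, the orders of the operators constructed are bounded independently of the chart.
\end{proof}

We write $\cO(W)\otimes_S\cO(W')$ for $\cO(W\times_MW')$ equipped with $Q$. By the universal property, this tensor product is unique and associative, and operators commuting with $S$ descend to it. An identity between operators can be tested on finite jets at a point, and any such jet is the jet of a finite sum of products. We may therefore compute with decomposable tensors and use Sweedler's notation.

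\subsection{Quantum groupoids and QUE algebroids}\label{secdef}

Recall \cite{Lu,Xu,CG} that a (left) {\em bialgebroid} over $S$ is an algebra $H$ with maps $s,t:S\to H$, $\varepsilon:H\to S$ and $\Delta:H\to H\otimes_SH$, $\Delta h=h_1\otimes h_2$, subject to the following axioms.
\begin{itemize}
\item[(B1)] $s$ is a homomorphism, $t$ is an anti-homomorphism, and their images commute. The bimodule structure of $H$ is $r\cdot h\cdot r'=s(r)t(r')h$.
\item[(B2)] $\Delta$ and $\varepsilon$ are bimodule maps, $\Delta$ is coassociative, and $s(\varepsilon h_1)h_2=h=t(\varepsilon h_2)h_1$.
\item[(B3)] $h_1t(r)\otimes h_2=h_1\otimes h_2s(r)$, $\Delta(hh')=h_1h_1'\otimes h_2h_2'$, and $\Delta1=1\otimes1$.
\item[(B4)] $\varepsilon(hh')=\varepsilon(h\,s(\varepsilon h'))=\varepsilon(h\,t(\varepsilon h'))$, and $\varepsilon1=1$.
\end{itemize}
Then $S$ is an $H$-module, with $h$ acting by $r\mapsto\varepsilon(h\,s(r))$.

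\begin{defn}
A {\em QUE algebroid} of $A$ is a deformation $H$ of the bialgebroid $U$ whose base $S$ is a star product on $M$.

A {\em quantum groupoid structure} on $\gm$ consists of a star product $S$ on $M$, a star product on $\cO=\cO(\gm)$, and a bialgebroid structure
\[
\ba,\bb:S\to\cO,\qquad \be:\cO\to S,\qquad \Delta:\cO\to\cO\otimes_S\cO=\cO(\gm^{(2)}).
\]
Here $\ba,\bb,\be$ play the roles of $s,t,\varepsilon$. The four maps are required to be operators along $\alpha$, $\beta$, the unit map and the multiplication, and to deform the corresponding pull-backs.

Morphisms, in both cases, are isomorphisms congruent to the identity. For quantum groupoid structures they are required to be differential operators.
\end{defn}

An isomorphism between star products which is congruent to the identity is automatically differential, by Lemma \ref{tensor} i).

Given a quantum groupoid structure, put
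\[
\Lie(\cO)=\{u\in\cD(\gm)_\hbar\ :\ u(\bb(r)\varphi)=\bb(r)\,u\varphi,\quad \Delta u=(u\otimes1)\Delta\}.
\]

\begin{prop}\label{lie}
The algebra $H=\Lie(\cO)$ is a QUE algebroid, with structure maps determined by
\begin{equation}\label{pairing}
s(r)\varphi=\ba(r)\varphi,\qquad t(r)\varphi=\varphi\,\ba(r),\qquad
u(\varphi\psi)=(u_1\varphi)(u_2\psi),\qquad u1=\ba(\varepsilon u).
\end{equation}
\end{prop}
\begin{proof}
The lowest coefficient of an element of $H$ is right-invariant. Conversely, let $u_0\in U$. By Lemma \ref{tensor} ii), its restriction to $M$ lifts to an operator $\xi:\cO\to S$ with $\xi(\bb(r)\varphi)=\xi(\varphi)r$. By (B2),
\[
u\varphi=\ba(\xi\varphi_1)\,\varphi_2
\]
defines an element of $H$ lifting $u_0$. So $H$ is a deformation of $U$, by Lemma \ref{leading}. Every $u\in H$ has the displayed form, with $\xi=\be u$. It follows that $u(\varphi\,\bb(r))=(u\varphi)\,\bb(r)$ and that $u1\in\ba(S)$. The operators $s(r)$ and $t(r)$ lie in $H$ by (B2) and (B3).

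Let $K$ be the set of $T\in\cD^2(\gm)_\hbar$ such that
\begin{gather*}
T(\bb(r)\varphi,\psi)=\bb(r)T(\varphi,\psi),\qquad T(\varphi\,\bb(r),\psi)=T(\varphi,\bb(r)\psi),\\
\Delta T(\varphi,\psi)=T(\varphi_1,\psi_1)\otimes\varphi_2\psi_2 .
\end{gather*}
The last expression is well defined by the first two conditions and (B3). The lowest coefficient of an element of $K$ is right-invariant. For $u,v\in H$, both $u(\varphi\psi)$ and $(u\varphi)(v\psi)$ lie in $K$. By Lemma \ref{leading}, the operators of the second kind span $K$.

For each $k$, the map $H^{\otimes_Sk}\to\cD^k(\gm)_\hbar$ given by such products is injective, since it is injective modulo $\hbar$. Hence (\ref{pairing}) defines $\Delta u\in H\otimes_SH$, and the axioms can be tested on functions. Axiom (B1), the bimodule property of $\Delta$, coassociativity and the first identity of (B3) express the associativity of $\cO$. The rest of (B3) follows by composing operators. The counit identities express $1\varphi=\varphi=\varphi1$. The bimodule property of $\varepsilon$ and (B4) follow by applying the operators involved to $1$.
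\end{proof}

\begin{rmk}
For $N\geq1$, define a bivector field $\Pi$ by $\varphi\psi-\psi\varphi=\hbar\,\Pi(\varphi,\psi)+O(\hbar^2)$. By (\ref{pairing}), $\Pi(\alpha^*f,\cdot)$ is the reduction of $\hbar^{-1}(s(f)-t(f))$. If $u\in H$ lifts $X\in\gm(A)$, then $L_X\Pi$ is the skew-symmetrization of the reduction of $\hbar^{-1}(\Delta u-u\otimes1-1\otimes u)$. Both are right-invariant. Also $M$ is coisotropic, because $\ker\be$ is a left ideal. So $\Pi$ is multiplicative by (M), when $\gm$ is $\alpha$-connected. Up to sign conventions, the two formulas are those defining the classical limit of $H$ in \cite{Xu}. Thus $\cO$ quantizes the Poisson groupoid of \cite{MX}.
\end{rmk}

\subsection{Periods}

From now on $\gm$ is $1$-acyclic and $H$ is a QUE algebroid. We determine when the algebra $H$ acts on $\gm$. Suppose that $N\geq1$ and that an action $\theta$ of $H/\hbar^N$ is given. Put
\[
\widehat F=\{(h,D)\in H\times\cD(\gm)_\hbar\ :\ \theta(h)=D \bmod \hbar^N\},\qquad F=\widehat F/\hbar\widehat F .
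\]
Since $H$ is free over $\kk$, we obtain a square-zero extension of algebras
\begin{equation}\label{algext}
0\longrightarrow\cD(\gm)\longrightarrow F\longrightarrow U\longrightarrow0,
\end{equation}
and $\widehat F=H\times_UF$. Thus $\theta$ extends to an action of $H$ if and only if (\ref{algext}) splits.

\begin{lem}\label{partial}
The inclusions of $R$ and $\gm(A)$ in $U$ have linear lifts $\sigma$ to $F$ such that
\[
\sigma(fg)=\sigma(f)\sigma(g),\qquad \sigma(fX)=\sigma(f)\sigma(X),\qquad [\sigma(X),\sigma(f)]=\sigma(\rho(X)f).
\]
\end{lem}
\begin{proof}
By Lemma \ref{tensor} i), $\theta s=\sum_{n<N}\hbar^n\lambda_n$ is differential. Let $\sigma_0(f)$ be the class of $\big(s(f),\sum_{n<N}\hbar^n\lambda_n(f)\big)$. Then $c(f,g)=\sigma_0(f)\sigma_0(g)-\sigma_0(fg)$ is a differential Hochschild $2$-cocycle with values in $\cD(\gm)$.

It is a coboundary \cite{BNWW}. Indeed, in a product chart for $\alpha$, write its total symbol as $c(\xi_1,\xi_2;\eta)$. Here $\xi_1,\xi_2$ belong to the two functions, $\eta$ is dual to the base coordinates of $\gm$, and the other variables are suppressed. The cocycle identity reads
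\[
c(\xi_2,\xi_3;\eta)-c(\xi_1+\xi_2,\xi_3;\eta)+c(\xi_1,\xi_2+\xi_3;\eta)=c(\xi_1,\xi_2;\eta+\xi_3).
\]
Setting $\eta=0$ shows that $c$ is the coboundary of the cochain with symbol $\gamma(\xi;\eta)=c(\xi,\eta;0)$. Patch these cochains by a partition of unity on $\gm$, and put $\sigma=\sigma_0-\gamma$. Then $\sigma$ is multiplicative on $R$. It is unital, since $\sigma(1)$ is an idempotent lifting $1$.

As $\gm(A)$ is projective, it has a lift satisfying the second identity. The defect $b_X(f)=[\sigma(X),\sigma(f)]-\sigma(\rho(X)f)$ is a derivation in $f$ and is $R$-linear in $X$. Choose finitely many $X_j\in\gm(A)$ and $\zeta^j\in\gm(A^*)$ such that $X=\sum\zeta^j(X)X_j$ for all $X$. Lemma \ref{koszul} ii) gives operators $D_j$ with $b_{X_j}(f)=[D_j,\alpha^*f]$. Replace $\sigma(X)$ by $\sigma(X)-\sum\zeta^j(X)D_j$.
\end{proof}

Now put
\[
\omega(X,X')=[\sigma(X),\sigma(X')]-\sigma([X,X'])\in\cD(\gm).
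\]
By Lemma \ref{partial} and the Jacobi identity, $\omega$ is $R$-bilinear, has vertical values, and is closed. According to Section \ref{seclinear}, it is a closed $2$-form along the $\beta$-fibers with values in some $\beta^*E_n$. Let $E_x=\bigcup_n(E_n)_x$.

\begin{defn}
The {\em $N$-th periods} of $H$ are the linear maps
\[
\Per_N(H)_x:H_2(\beta^{-1}(x);\rr)\longrightarrow E_x,\qquad C\longmapsto\int_C\omega ,\qquad x\in M.
\]
For $n\leq N$ we put $\Per_n(H)=\Per_n(H/\hbar^{n+1})$. This is defined whenever $H/\hbar^n$ acts on $\gm$.
\end{defn}

\begin{prop}\label{periods}
The periods $\Per_N(H)$ depend only on $H$ as a deformation of the algebra $U$. They vanish if and only if $\theta$ extends to an action of $H$.
\end{prop}
\begin{proof}
Any two actions of $H/\hbar^N$ are conjugate by an operator congruent to $1$. This follows from Proposition \ref{key} i), with $k=p=1$ and the two actions on the two sides. So (\ref{algext}) is independent of $\theta$, up to isomorphism of extensions. Two choices of $\sigma|_R$ differ by a derivation. By Lemma \ref{koszul} ii) they are conjugate under $1+\cD(\gm)$, and such a conjugation does not change $\omega$. Once $\sigma|_R$ is fixed, two choices of $\sigma$ differ by a fiberwise $1$-form $\eta$, and the two forms $\omega$ differ by $d\eta$. This proves the first claim. By the universal property of $U$, it also shows that (\ref{algext}) splits exactly when $\omega=d\eta$ for some $\eta$.

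It remains to construct $\eta$ when the periods vanish. We follow the classical construction of a prequantum bundle. Cover $\gm$ by open sets $V_i$ carrying smooth families of paths $\gamma_i(\cdot,g)$, which join the unit $\beta(g)$ to $g$ inside the $\beta$-fiber. Integration of $\omega$ along these paths gives fiberwise $1$-forms $\eta_i$ on $V_i$ with $d\eta_i=\omega$.

For $g\in V_i\cap V_j$, the cycle $\gamma_i(\cdot,g)-\gamma_j(\cdot,g)$ bounds a smooth real $2$-chain $C$ in the fiber, because $\gm$ is $1$-acyclic. Put $a_{ij}(g)=\int_C\omega$. As the periods vanish, this is independent of $C$, and $a_{ij}+a_{jl}=a_{il}$. A submersion is trivial near any compact subset of a fiber. So $C$ can locally be chosen to vary smoothly with $g$, and $a_{ij}$ is smooth. Stokes' formula gives $\eta_i-\eta_j=\pm\,da_{ij}$, with a fixed sign. If $(\tau_j)$ is a subordinate partition of unity, the forms $\eta_i\mp d\sum_j\tau_ja_{ij}$ agree on overlaps and define $\eta$.
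\end{proof}

\subsection{Integration of QUE algebroids}

\begin{them}\label{integration}
Let $\gm$ be a $1$-acyclic Hausdorff Lie groupoid with Lie algebroid $A$.
\begin{itemize}
\item[i)] Every morphism $\Lie(\cO)\to\Lie(\cO')$ is induced by a unique morphism $\cO\to\cO'$ of quantum groupoid structures.
\item[ii)] For a QUE algebroid $H$ of $A$, the following are equivalent:
\begin{itemize}
\item[a)] $H\cong\Lie(\cO)$ for some quantum groupoid structure $\cO$ on $\gm$;
\item[b)] the algebra $H$ acts on $\gm$;
\item[c)] the periods $\Per_1(H),\Per_2(H),\dots$ vanish successively.
\end{itemize}
\end{itemize}
\end{them}
\begin{proof}
Clearly a) implies b), and b) is equivalent to c) by Proposition \ref{periods}. Suppose that $H$ acts on $\gm$. By Lemma \ref{tensor} ii), we can choose $\be:\cO\to S$ deforming restriction to $M$, with $\be(s(r)\varphi)=r\,\be\varphi$. We shall construct the rest of the structure from $\be$.

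Call an operator $T$ with $k\geq1$ arguments in $\cO$ {\em balanced} if $t(r)$ acting on one argument can be exchanged for $s(r)$ acting on the next. Call it {\em $H$-linear} if, in addition, $hT(\varphi,\dots,\psi)=T(h_1\varphi,\dots,h_k\psi)$. Proposition \ref{key} ii), applied to the bimodule of Example \ref{exque}, says the following.
\begin{itemize}
\item[$(*)$] Composition with $\be_Y$ is a bijection from $H$-linear operators along $\kappa$ to balanced operators along $\kappa|_Z$ which are left $S$-linear in the first argument.
\end{itemize}
Each structure map will be defined by $(*)$. By the case $N=0$, it then reduces to the correct pull-back. Each axiom will compare two $H$-linear operators, so that it can be checked after applying $\be_Y$.

{\em Step 1: the product.} Define the product as the $H$-linear operator with
\begin{equation}\label{product}
\be(\varphi\psi)=\be\big(t(\be\psi)\varphi\big).
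\end{equation}
The right-hand side is balanced and left $S$-linear by (B1). Since $\Delta t(r)=1\otimes t(r)$,
\[
\be\big((\varphi\psi)\chi\big)=\be\big(\varphi\,(t(\be\chi)\psi)\big)
=\be\big(t(\be(\psi\chi))\varphi\big)=\be\big(\varphi(\psi\chi)\big).
\]
So the product is associative.

{\em Step 2: the unit and the source.} Proposition \ref{key} ii), with $k=0$ and $B=S$, gives a map of $H$-modules $\ba:S\to\cO$ with $\be\ba=\id$. Put $1=\ba(1)$. Then $\ba(r)=s(r)1=t(r)1$ and $h1=\ba(\varepsilon h)$. In particular $\ba$ is differential, by Lemma \ref{tensor} i).

By the counit identities of $H$, the operators $\varphi\mapsto1\varphi$ and $\varphi\mapsto\varphi1$ commute with $H$. By (\ref{product}) they preserve $\be$, so both are the identity. It follows that
\[
\ba(r)\varphi=s(r)\varphi,\qquad \varphi\,\ba(r)=t(r)\varphi,
\]
and that $\ba$ is a homomorphism.

{\em Step 3: the target.} For $r\in S$, let $b_r$ be the $H$-linear operator with $\be(b_r\varphi)=(\be\varphi)r$, and put $\bb(r)=b_r1$. By $(*)$ and (\ref{product}), we have $b_rb_{r'}=b_{r'r}$ and $b_r(\varphi\psi)=(b_r\varphi)\psi$. Thus $b_r$ is left multiplication by $\bb(r)$, and $\bb$ is an anti-homomorphism. It is differential by Lemma \ref{tensor} i). Its image commutes with that of $\ba$, because $b_r$ commutes with $s(S)$.

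This proves (B1) and shows that $\be$ is a bimodule map. Axiom (B4) follows from (\ref{product}) and $\be\ba=\be\bb=\id$. We also have $h\,\bb(r)=\ba(\varepsilon h)\bb(r)$, whence
\begin{equation}\label{rightb}
h\big(\varphi\,\bb(r)\big)=\big(t(\varepsilon h_2)h_1\varphi\big)\bb(r)=(h\varphi)\,\bb(r).
\end{equation}

{\em Step 4: the coproduct.} Since $H$ commutes with the $b_r$, it acts on $\cO(\gm^{(p)})=\cO\otimes_S\cdots\otimes_S\cO$ through the first factor. We use $(*)$ with $\be_Y=\be\otimes1$. Define $\Delta:\cO\to\cO\otimes_S\cO$ as the $H$-linear operator with
\begin{equation}\label{coproduct}
\ba(\be\varphi_1)\,\varphi_2=\varphi .
\end{equation}
Linearity over $s(r)$ and $t(r)$ gives
\[
\Delta(\ba(r)\varphi)=\ba(r)\varphi_1\otimes\varphi_2,\qquad
\Delta(\varphi\,\ba(r))=\varphi_1\ba(r)\otimes\varphi_2 .
\]
We check the remaining axioms in turn.
\begin{itemize}
\item $\Delta(\bb(r)\varphi)=\varphi_1\otimes\bb(r)\varphi_2$. Both sides are $H$-linear, and $\be\otimes1$ sends both to $\bb(r)\varphi$.
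\item $\bb(\be\varphi_2)\varphi_1=\varphi$. The left side is $H$-linear, and $\be$ sends it to $(\be\varphi_1)(\be\varphi_2)$. This is $\be\varphi$ by (\ref{coproduct}).
\item $(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$. Both sides are $H$-linear, and $\be\otimes1\otimes1$ sends both to $\Delta$.
\item $\Delta\ba(r)=\ba(r)\otimes1$. Both sides are maps of $H$-modules in $r$, and $\be\otimes1$ sends both to $\ba(r)$. Here we use Proposition \ref{key} ii) with $k=0$.
\item $\varphi_1\bb(r)\otimes\varphi_2=\varphi_1\otimes\varphi_2\ba(r)$. Both sides are $H$-linear, by (\ref{rightb}). By (B4), $\be\otimes1$ sends the left side to $\ba\big(\be(\varphi_1\ba(r))\big)\varphi_2$. This is $\varphi\,\ba(r)$, by (\ref{coproduct}) applied to $\varphi\,\ba(r)$. The right side has the same image.
\item $\Delta(\varphi\psi)=\varphi_1\psi_1\otimes\varphi_2\psi_2$. The right side is well defined by the previous item. Both sides are $H$-linear in $(\varphi,\psi)$, because the product and $\Delta$ are. By (B4) and the previous item, $\be\otimes1$ sends the right side to
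\[
\ba\big(\be(\varphi_1\bb(\be\psi_1))\big)\varphi_2\psi_2=\ba(\be\varphi_1)\,\varphi_2\,\ba(\be\psi_1)\,\psi_2=\varphi\psi .
\]
\end{itemize}
So $\cO$ is a quantum groupoid structure. The action maps $H$ into $\Lie(\cO)$. This map is congruent to the identity, hence bijective, and by construction it satisfies (\ref{pairing}). This proves ii).

{\em Step 5: morphisms.} Use the given morphism to identify $\Lie(\cO)$ and $\Lie(\cO')$ with a single QUE algebroid $H$. A morphism $\Theta:\cO\to\cO'$ inducing it must be $H$-linear and satisfy $\be'\Theta=\be$. By $(*)$ there is exactly one such operator, and it is congruent to the identity. In any quantum groupoid structure, the product, the map $\ba$, left multiplication by $\bb(r)$, and $\Delta$ are linear over $\Lie(\cO)$. By the counit axioms, they satisfy the equations which defined them in Steps 1--4. Uniqueness in Proposition \ref{key} ii) shows that $\Theta$ preserves each of them. This proves i).
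\end{proof}

\begin{cor}
Let $\gm$ be a $1$-acyclic Hausdorff Lie groupoid.
\begin{itemize}
\item[i)] Every QUE algebroid which is trivial as a deformation of the algebra $U$ integrates to $\gm$.
\item[ii)] If the $\alpha$-fibers satisfy $H^2(\,\cdot\,;\rr)=0$, then $\Lie$ is an equivalence between quantum groupoid structures on $\gm$ and QUE algebroids of $A$.
\end{itemize}
\end{cor}

\begin{ex}
A connected and simply connected Lie group $G$ has $\pi_2(G)=0$. So part ii) applies to every transformation groupoid $G\times M\toto M$. This includes the groupoids $G\times D/G\toto D/G$ attached to Manin pairs in \cite{ILX}.
\end{ex}

\begin{ex}\label{sphere}
Let $\gm=S^2\times S^2\times\rr\toto S^2$ be the product of the pair groupoid and the group $\rr$. It is Hausdorff, $\alpha$-connected and $\alpha$-simply connected. Its Lie algebroid is $A=TS^2\oplus\rr z$. Let $\Omega$ be an area form on $S^2$, and deform the bracket of vector fields to
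\[
[X,X']+\hbar\,\Omega(X,X')\,z .
\]
Since $d\Omega=0$, this defines a Lie--Rinehart algebra over $R_\hbar$. By the Poincar\'e--Birkhoff--Witt theorem \cite{Ri}, its enveloping algebra $H$ is a QUE algebroid of $A$.

Take $N=1$. In Lemma \ref{partial} we may choose $\sigma(f)=(f,\alpha^*f)$ and $\sigma(X)=(X,\rv X)$. Then $\omega(X,X')$ is the class of $(\hbar\,\Omega(X,X')z,0)$, which is also the class of $(0,-\hbar\,\Omega(X,X')\rv z)$. Hence
\[
\Per_1(H)_x[S^2]=-\Big(\int_{S^2}\Omega\Big)\,\rv z\neq0 .
\]
So $H$ does not integrate to $\gm$, even modulo $\hbar^2$, although every quantum differential of $A$ lifts to $\gm$. Condition c) of Theorem \ref{integration} therefore cannot be omitted.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BNWW} M. Bordemann, N. Neumaier, S. Waldmann and S. Weiss, Deformation quantization of surjective submersions and principal fibre bundles, {\em J. Reine Angew. Math.} {\bf 639} (2010) 1--38.

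\bibitem{BC} H. Bursztyn and A. Cabrera, Multiplicative forms at the infinitesimal level, {\em Math. Ann.} {\bf 353} (2012) 663--705.

\bibitem{BD} H. Bursztyn and T. Drummond, Lie theory of multiplicative tensors, {\em Math. Ann.} {\bf 375} (2019) 1489--1554.

\bibitem{CH} A. Cabrera and M. del Hoyo, Geometric differentiation of simplicial manifolds, arXiv:2602.09885.

\bibitem{CD} A. Cabrera and T. Drummond, Van Est isomorphism for homogeneous cochains, {\em Pacific J. Math.} {\bf 287} (2017) 297--336.

\bibitem{CG} S. Chemla and F. Gavarini, Duality functors for quantum groupoids, {\em J. Noncommut. Geom.} {\bf 9} (2015) 287--358.

\bibitem{CLL} Z. Chen, H. Lang and Z. Liu, On the reduced space of multiplicative multivectors, arXiv:2003.13384.

\bibitem{CSX} Z. Chen, M. Sti\'enon and P. Xu, Poisson 2-groups, {\em J. Differential Geom.} {\bf 94} (2013) 209--240.

\bibitem{Cr} M. Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, {\em Comment. Math. Helv.} {\bf 78} (2003) 681--721.

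\bibitem{CF} M. Crainic and R. L. Fernandes, Integrability of Lie brackets, {\em Ann. of Math.} {\bf 157} (2003) 575--620.

\bibitem{EK} P. Etingof and D. Kazhdan, Quantization of Poisson algebraic groups and Poisson homogeneous spaces, arXiv:q-alg/9510020.

\bibitem{ILX} D. Iglesias Ponte, C. Laurent-Gengoux and P. Xu, Universal lifting theorem and quasi-Poisson groupoids, {\em J. Eur. Math. Soc.} {\bf 14} (2012) 681--731. Section numbers refer to arXiv:math/0507396.

\bibitem{KS} L. Kadison and K. Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, {\em Adv. Math.} {\bf 179} (2003) 75--121.

\bibitem{Lu} J.-H. Lu, Hopf algebroids and quantum groupoids, {\em Internat. J. Math.} {\bf 7} (1996) 47--70.

\bibitem{MX} K. C. H. Mackenzie and P. Xu, Integration of Lie bialgebroids, {\em Topology} {\bf 39} (2000) 445--467.

\bibitem{NWX} V. Nistor, A. Weinstein and P. Xu, Pseudodifferential operators on differential groupoids, {\em Pacific J. Math.} {\bf 189} (1999) 117--152.

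\bibitem{Ri} G. Rinehart, Differential forms on general commutative algebras, {\em Trans. Amer. Math. Soc.} {\bf 108} (1963) 195--222.

\bibitem{Xu} P. Xu, Quantum groupoids, {\em Comm. Math. Phys.} {\bf 216} (2001) 539--581.

\end{thebibliography}
\end{document}
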